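\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Kappa}{\mathcal{K}}
\newcommand{\TC}{\mathcal{C}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\area}{\operatorname{area}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Harmonic Surfaces of Finite Total Curvature}
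\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a complete harmonic immersion in $\R^d$ has finite total Gauss curvature if and only if its domain is a finitely punctured compact Riemann surface and its coordinate 1-forms are meromorphic. The Gauss-Bonnet formula of Connor, Li and Weber therefore applies to every such surface. We extend the formula and its converse to harmonic maps with singularities and to all nonpositively curved targets. The total curvature remains quantized in symmetric spaces of noncompact type and in targets of curvature at most $-a^2<0$. In $\R^d$ we also show that these surfaces are proper and look like unions of half-planes from far away, and we prove the conjectured description of the normal map at an end.
\end{abstract}

\maketitle

\section{Introduction}

The theory of complete minimal surfaces of finite total curvature in $\R^d$ rests on two facts. By Chern and Osserman \cite{co}, such a surface is a finitely punctured compact Riemann surface with meromorphic coordinate 1-forms. By Gackstatter \cite{gac} and Jorge and Meeks \cite{jm}, its total curvature can be read off from the pole orders. Since the work of Klotz \cite{kl}, it has been natural to ask which results of this kind survive when the parametrization is harmonic but not conformal.

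Alarc\'on and L\'opez \cite{al} established both facts for complete harmonic immersions in $\R^3$, under the stronger hypothesis that the shape operator is square integrable. This forces a limit tangent plane at every end and excludes many of the examples in \cite{clw2}. Connor, Li and Weber \cite{clw} took the first fact as their hypothesis and proved the second: an immersed meromorphic end with highest pole order $n$ contributes $-2\pi(n-1)$ to the total curvature.

Neither result covers a complete harmonic surface of which we only know that $\int K\,dA$ is finite. The Gauss curvature does not control the shape operator. Huber's theorem \cite{hu} describes the conformal structure of the induced metric, which is not the one for which the map is harmonic. Moreover, there are complete harmonic immersions of the unit disk \cite{al}. In this paper we settle this case, and we also remove the hypotheses that the map is an immersion and that the target is flat.

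We begin with notation. Let $M$ be an open connected Riemann surface and $N$ a connected Riemannian manifold of nonpositive sectional curvature, the main example being $\R^d$. A map $f:M\to N$ is harmonic if $\nabla_xf_x+\nabla_yf_y=0$ in every holomorphic coordinate $z=x+iy$. We write
\[
\phi=f_x-if_y\ ,\qquad \En=|df|^2=|f_x|^2+|f_y|^2\ .
\]
Harmonicity means that $\phi$ is a holomorphic section of $f^*TN\otimes\C$. For $N=\R^d$ we have $f=\re\int\omega$, where $\omega=(\omega_1,\ldots,\omega_d)=\phi\,dz$ is holomorphic. We assume throughout that $f$ has rank two somewhere. If $f$ is not an immersion, we also assume that $N$ is real analytic, so that $f$ is real analytic too.

\begin{definition}
The map $f$ is \emph{complete} if all divergent paths in $M$ have infinite length in the induced metric. It is \emph{weakly complete} \cite{al} if they have infinite length in the larger metric $\En|dz|^2$.
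\end{definition}

The singular set $\Sigma$, where $df$ has rank less than two, is a locally finite union of points and analytic arcs. The zeros of $\phi$ are called branch points. They are isolated, and we denote the sum of their orders by $B(f)$. Along the arcs of $\Sigma$, away from branch points, the image of $df$ is spanned by a unit vector $T$. We denote by $L(f)=\int_\Sigma|\nabla T|$ the total angle through which $T$ turns along these arcs. Finally, the Gauss equation gives $K\le0$ on $M-\Sigma$.

\begin{definition}
The \emph{total curvature} of $f$ is
\[
\TC(f)=\int_{M-\Sigma}K\,dA-2L(f)-2\pi B(f)\ \in[-\infty,0]\ .
\]
\end{definition}

For an immersion this is just $\int_MK\,dA$. Edge terms like $2L(f)$ are familiar from the Gauss-Bonnet formulas for wave fronts \cite{suy}. Our main result in Euclidean space is

\begin{theorem}\label{thm:main}
Let $f:M\to\R^d$ be a weakly complete harmonic map. Then $\TC(f)$ is finite if and only if $M=X-\{p_1,\ldots,p_k\}$ for a compact Riemann surface $X$ and $\omega$ extends meromorphically to $X$. In this case
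\begin{equation}\label{eqn:gb}
\TC(f)=2\pi\chi(M)-2\pi\sum_{i=1}^k(n_i-1)\ ,
\end{equation}
where $n_i\ge1$ is the highest pole order of $\omega_1,\ldots,\omega_d$ at $p_i$.
\end{theorem}

In particular, the total Gauss curvature of every complete harmonic immersion in $\R^d$ is either $-\infty$ or an integer multiple of $2\pi$. It also follows that the classification of embedded surfaces of small total curvature in \cite{clw2} needs no a priori assumption on $M$ or $\omega$.

\begin{example}
The edge term cannot be omitted. The map given on $\C$ by $\omega=(1,\sqrt2z,z^2)\,dz$ is singular along the real axis, where $T=(1,\sqrt2x,x^2)/(1+x^2)$. Thus $L(f)=\sqrt2\pi$. The pole at infinity has order $4$, so $\TC(f)=-4\pi$, while $\int K\,dA=-2\pi(2-\sqrt2)$.
\end{example}

There is a local version that needs no completeness and allows essential singularities. Let $\D^*$ be the punctured unit disk.

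\begin{definition}
The \emph{order} of a harmonic map $f:\D^*\to N$ at $0$ is
\[
n=\lim_{r\to0}\frac1{2\pi\log(1/r)}\int_0^{2\pi}\log|df|(re^{it})\,dt\ \in(-\infty,\infty]\ .
\]
If $f$ is an immersion, the \emph{Gauss curvature of the puncture} \cite{clw} is
\[
\Kappa_0=\lim_{r\to0}\int_{|z|=r}\kappa_g\,ds\ .
\]
\end{definition}

We will see that both limits exist.

\begin{theorem}\label{thm:local}
Every harmonic immersion $f:\D^*\to N$ satisfies $\Kappa_0=-2\pi(n-1)$. If $N=\R^d$, then $n$ is finite if and only if near $0$
\begin{equation}\label{eqn:factor}
\omega=z^{-\ell}e^{P(1/z)}\psi(z)\,dz
\end{equation}
with an integer $\ell$, an entire function $P$, and a $\C^d$-valued holomorphic function $\psi$ with $\psi(0)\ne0$. In this case $n=\ell$.
\end{theorem}

The main theorem of \cite{clw} is the case $N=\R^d$, $P=0$.

\begin{example}
Weak completeness is needed in Theorem \ref{thm:main}. The immersion given on $\C$ by $\omega=e^z(1,i,2z)\,dz$ has an essential singularity of order $3$ at infinity, and total curvature $-2\pi$ by Lemma \ref{lemma:green}. Its restrictions to disks take all total curvatures in $(-2\pi,0)$.
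\end{example}

We now turn to curved targets.

\begin{theorem}\label{thm:npc}
Let $f:M\to N$ be a weakly complete harmonic map. Then $\TC(f)$ is finite if and only if $M=X-\{p_1,\ldots,p_k\}$ for a compact Riemann surface $X$ and $|df|$ is bounded by a power of $1/|z|$ in a coordinate centered at each $p_i$. In this case \eqref{eqn:gb} holds with $n_i$ the order of $f$ at $p_i$. Moreover $n_i\ge1$, and $n_i$ is the least exponent with $|df|=O(|z|^{-n_i})$.
\end{theorem}

In this generality there is no quantization: for any $\alpha>0$, the identity map onto $(\C,(1+|z|^2)^\alpha|dz|^2)$ has total curvature $-2\pi\alpha$. It returns when the target provides enough holomorphic differentials.

\begin{definition}\label{def:char}
We call $N$ \emph{admissible} if it is a finite product of manifolds of the following three types. The \emph{characteristic differentials} of $f$ are the following ones, formed from the component of $f$ in each factor.
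\begin{itemize}
\item[(E)] A Euclidean space, with the 1-forms $\omega_j$.
\item[(N)] A manifold of sectional curvature at most $-a^2<0$, with the Hopf differential $\langle\phi,\phi\rangle\,dz^2$.
\item[(S)] A locally symmetric space of noncompact type and dimension $m$, with the differentials $\tr(\mathcal J_\phi^{\,l})\,dz^{2l}$ for $1\le l\le m$, where $\mathcal J_\phi V=R(V,\phi)\phi$.
\end{itemize}
Here the metric and the curvature tensor $R$ are extended complex multilinearly.
\end{definition}

These differentials are holomorphic, because they are obtained by inserting $\phi$ into parallel tensors.

\begin{theorem}\label{thm:quant}
Let $N$ be admissible and $f:M\to N$ a weakly complete harmonic map. Then $\TC(f)$ is finite if and only if $M=X-\{p_1,\ldots,p_k\}$ for a compact Riemann surface $X$ and all characteristic differentials $q$ are meromorphic on $X$. In this case \eqref{eqn:gb} holds with
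\[
n_i=\max\left\{1,\ \max_q\frac{\text{pole order of $q$ at $p_i$}}{\text{degree of $q$}}\right\}\ .
\]
\end{theorem}

Thus the finite total curvatures are integer multiples of a constant that depends only on $N$. In type (N) they are multiples of $\pi$. For minimal surfaces in $\mathbb H^2\times\R$ we recover the formula of Hauswirth and Rosenberg \cite{hr}. For the harmonic diffeomorphisms onto ideal polygons of \cite{httw}, equation \eqref{eqn:gb} computes the area of the polygon.

Our last two results describe the shape of the ends in $\R^d$. Connor, Li and Weber conjectured from numerical evidence that in $\R^3$ the normal images of small circles about a puncture converge to a path in one great circle, with corners at only one antipodal pair. This is true, and has a version in all dimensions. We represent oriented planes by unit 2-vectors.

\begin{theorem}\label{thm:normal}
Let $f:\D^*\to\R^d$, $d\ge3$, be a harmonic immersion with finite $\Kappa_0$ and without a limit tangent plane at $0$. Then there are orthonormal vectors $\e,\e'$ and a loop $\nu$ in the unit sphere of $\e^\perp$ with the following properties. The loop $\nu$ consists of finitely many half great circles, running alternately from $\e'$ to $-\e'$ and back. After a monotone reparametrization, the loop of tangent planes along $|z|=r$ is uniformly within $O(r)$ of $\nu\wedge\e$.
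\end{theorem}

In $\R^3$ the limit of the normals is $\nu\times\e$. It stays in the great circle $\e^\perp$ and can reverse its direction only at $\pm\e'\times\e$. Corollary \ref{cor:hemi} deduces a precise form of the explanation by hemispheres proposed in \cite{clw}.

\begin{theorem}\label{thm:proper}
Let $f$ be a harmonic map from a closed punctured disk to $\R^d$, and suppose that $\omega$ has a pole of order $n\ge1$ at the puncture. Then this end is complete if and only if it is proper. In that case, the area measure of $f/R$ converges weakly for $R\to\infty$ to the sum of the area measures of $2(n-1)$ half-planes. These need not be distinct, and they have a common boundary line through the origin.
\end{theorem}

Together with Theorem \ref{thm:main}, this shows that a complete harmonic map $f:M\to\R^d$ of finite total curvature is proper and satisfies
\[
\TC(f)=2\pi\chi(M)-2\pi\lim_{R\to\infty}\frac{\area\{|f|<R\}}{\pi R^2}\ .
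\]
Properness was known for square integrable shape operator \cite{al}. Formulas of this shape were known for intrinsic balls \cite{shio} and for closed o-minimal surfaces \cite{pss}.

The proofs replace the induced metric by a conformal metric with the same curvature form. The underlying identity is the Bochner formula of Sampson \cite{sa} and Schoen and Yau \cite{sy}, applied to the identity map of $M$. Mazet, Rodr\'iguez and Rosenberg \cite{mrr}, following Schoen, used such a metric to prove parabolicity for domains of harmonic diffeomorphisms. For immersions, Proposition \ref{prop:type} is essentially their argument. The gradient estimate in Lemma \ref{lemma:grad} is a version of Simpson's main estimate for harmonic bundles \cite{si}.

The paper is organized as follows. In section \ref{sec:metric}, we introduce the conformal metric, and in section \ref{sec:sing} we compute its curvature on the singular set. In section \ref{sec:type}, we determine the conformal type of $M$. In section \ref{sec:end}, we analyze a puncture and prove Theorems \ref{thm:main}, \ref{thm:local} and \ref{thm:npc}. Section \ref{sec:quant} proves Theorem \ref{thm:quant}. Sections \ref{sec:normal} and \ref{sec:blowdown} treat the normal map and the view from infinity.

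\section{Total Geodesic Curvature and a Conformal Metric}\label{sec:metric}

In this section, we express the curvature of the induced metric through a single function.

\begin{definition}
In a holomorphic coordinate, let $h$ be the sum of the two singular values of $df$, and let $u=\log h$. Thus
\[
h^2=\En+2|f_x\wedge f_y|\ .
\]
\end{definition}

The conformal metric $h^2|dz|^2$ does not depend on the coordinate, and
\begin{equation}\label{eqn:compare}
|df|\le h\le\sqrt2\,|df|\ ,\qquad h=|df|\ \text{ on }\Sigma\ .
\end{equation}

\begin{lemma}\label{lemma:gc}
On $M-\Sigma$ we have $K\,dA=-\Delta u\,dx\,dy$. If the circle $z=re^{it}$ lies in $M-\Sigma$, then
\[
\int_{|z|=r}\kappa_g\,ds=2\pi+\int_0^{2\pi}r\,u_r\,dt\ .
\]
\end{lemma}

\begin{proof}
The polar decomposition of $df$ gives a smooth oriented orthonormal frame $\epsilon_1,\epsilon_2$ of the tangent planes with
\[
f_x=a\epsilon_1+b\epsilon_2\ ,\qquad f_y=b\epsilon_1+c\epsilon_2\ ,
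\]
where $A=\left(\begin{smallmatrix}a&b\\b&c\end{smallmatrix}\right)$ is positive definite and $a+c=h$. Let $\alpha=\langle\nabla\epsilon_1,\epsilon_2\rangle=\alpha_1dx+\alpha_2dy$ be the connection form. The tangential components of $\nabla_xf_x+\nabla_yf_y=0$ and $\nabla_xf_y-\nabla_yf_x=0$ are
\begin{align*}
a_x+b_y&=b\alpha_1+c\alpha_2\ ,& b_x+c_y&=-a\alpha_1-b\alpha_2\ ,\\
c_x-b_y&=-b\alpha_1+a\alpha_2\ ,& b_x-a_y&=c\alpha_1-b\alpha_2\ .
\end{align*}
Adding the left pair gives $h_x=h\alpha_2$, and subtracting the right pair gives $h_y=-h\alpha_1$. Hence $\alpha=-u_y\,dx+u_x\,dy$, and the first claim is the structure equation $d\alpha=-K\,dA$.

Along a curve $\gamma$ we have $\kappa_g\,ds=d\vartheta+\alpha$, where $\vartheta$ is the angle from $\epsilon_1$ to $df(\gamma')$, that is, the argument of $A\gamma'$. Since $A$ is positive definite, $A\gamma'$ makes an acute angle with $\gamma'$. So $\vartheta$ increases by $2\pi$ along the circle, on which $\alpha=r\,u_r\,dt$.
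\end{proof}

We will also need the standard Bochner inequality. Write $\Rm(V,W)=\langle R(V,W)W,V\rangle$, so that $\Rm\le0$.

\begin{lemma}\label{lemma:bochner}
Every harmonic map satisfies $\Delta\log\En\ge-4\Rm(f_x,f_y)/\En$ where $\En>0$.
\end{lemma}

\begin{proof}
Let $U=\nabla_xf_x=-\nabla_yf_y$ and $V=\nabla_xf_y=\nabla_yf_x$. Commuting derivatives gives
\[
\Delta\En=4(|U|^2+|V|^2)-4\Rm(f_x,f_y)\ .
\]
The numbers $\En_x/2$ and $\En_y/2$ are the inner products of $(U,V)$ with $(f_x,f_y)$ and $(-f_y,f_x)$. These two vectors are orthogonal and have squared length $\En$. Therefore $|\nabla\En|^2\le4\En(|U|^2+|V|^2)$, and the claim follows.
\end{proof}

\section{Curvature along the Singular Set}\label{sec:sing}

In this section, we show that the three terms of $\TC(f)$ are parts of one measure.

\begin{proposition}\label{prop:measure}
The function $u$ is subharmonic. The measures $\Delta u$ in the coordinate charts define a positive measure $\mu$ on $M$, and $\mu(M)=-\TC(f)$.
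\end{proposition}

\begin{proof}
The function $u$ is continuous with values in $[-\infty,\infty)$. It is subharmonic on $M-\Sigma$ by Lemma \ref{lemma:gc}, since $K\le0$. By Lemma \ref{lemma:bochner}, $\log|df|$ is subharmonic everywhere. By \eqref{eqn:compare} it is at most $u$, with equality on $\Sigma$. So $u$ also satisfies the sub-mean value inequality at the points of $\Sigma$, and is subharmonic. A change of coordinate alters $u$ by a harmonic function, so $\mu$ is well defined.

On $M-\Sigma$ we have $\mu=-K\,dA$. If $\phi$ vanishes to order $\beta\ge0$ at $z=0$, then $u=\beta\log|z|+O(1)$, so $\mu(\{0\})=2\pi\beta$. Thus the atoms of $\mu$ have total mass $2\pi B(f)$, and we may now disregard countable sets.

Consider an analytic arc of $\Sigma$ without branch points, and choose the coordinate so that it lies on the real axis. Let $W=f_x\wedge f_y$. Away from a discrete subset of the arc, $|W|$ is a power of $|y|$ times a positive analytic function. So $u=\frac12\log(\En+2|W|)$ is smooth up to the arc from either side. The restriction of $\mu$ to the arc is then $dx$ times the jump of $u_y$, and this jump is $2|\nabla_yW|/\En$. On the arc, $f_x=aT$ and $f_y=bT$ with $a^2+b^2=\En$. Hence
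\[
\nabla_yW=\nabla_xf_y\wedge f_y-f_x\wedge\nabla_xf_x=-\En\;T\wedge\nabla_xT\ .
\]
The jump is therefore $2|\nabla_xT|$, and the arcs carry the mass $2L(f)$.
\end{proof}

Analyticity was used only to identify $\mu$ on $\Sigma$. If one takes $-\mu(M)$ as the definition of $\TC(f)$, Theorems \ref{thm:npc} and \ref{thm:quant} hold for singular maps into smooth targets as well.

\section{The Conformal Type}\label{sec:type}

In this section, we show that $M$ is a finitely punctured compact surface, and we compute the mass of $\mu$. We use Huber's theorem \cite{hu} in the following form. If an open Riemann surface carries a smooth complete conformal metric whose curvature has integrable negative part, then the curvature is integrable, and the surface is biholomorphic to a compact Riemann surface with finitely many points removed.

\begin{proposition}\label{prop:type}
If $f$ is weakly complete and $\TC(f)$ is finite, then $M=X-\{p_1,\ldots,p_k\}$ for a compact Riemann surface $X$.
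\end{proposition}

\begin{proof}
By \eqref{eqn:compare}, divergent paths have infinite length for $e^{2u}|dz|^2$. We smooth this metric without decreasing it and without changing the mass of its curvature.

Choose a locally finite cover of $M$ by coordinate disks $D_j$. Using a partition of unity, write $\mu=\sum\mu_j$ with $\mu_j\ge0$ compactly supported in $D_j$. Let $V_j=\frac1{2\pi}\log|z|*\mu_j$, and let $\eta_j\ge0$ be a smooth radial function of integral one with small support. Put $w_j=V_j*\eta_j-V_j$. Then $w_j\ge0$ because $V_j$ is subharmonic. Also, $w_j$ has compact support in $D_j$ because $V_j$ is harmonic off the support of $\mu_j$. Extend $w_j$ by zero and let $\tilde u=u+\sum w_j$. Then
\[
\Delta\tilde u=\sum_j\mu_j*\eta_j
\]
is smooth and nonnegative, with total mass $\mu(M)$. By elliptic regularity, $\tilde u$ agrees almost everywhere with a smooth function, which is at least $u$ everywhere by continuity. So $e^{2\tilde u}|dz|^2$ is a smooth complete conformal metric of nonpositive curvature and finite total curvature. Huber's theorem applies.
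\end{proof}

For a coordinate centered at a puncture, let $m(s)$ be the mean of $u$ over the circle $|z|=e^{-s}$. Since $u$ is subharmonic, $m$ is convex. By \eqref{eqn:compare}, the order of the puncture exists and is given by
\begin{equation}\label{eqn:order}
n=\lim_{s\to\infty}\frac{m(s)}s=\lim_{s\to\infty}m'(s)\ .
\end{equation}

\begin{lemma}\label{lemma:green}
If $M=X-\{p_1,\ldots,p_k\}$ with $X$ compact, then \eqref{eqn:gb} holds with $n_i$ the order at $p_i$. Both sides may be $-\infty$, and no completeness is required.
\end{lemma}

\begin{proof}
Choose a smooth conformal metric $e^{2u_0}|dz|^2$ on $X$ with $u_0=0$ in the given coordinates near the punctures. Then $u-u_0$ is a function on $M$ with $\Delta(u-u_0)=\mu+K_0\,dA_0$. Let $M_s$ be the complement of the disks $|z|\le e^{-s}$ about the punctures. Testing against cutoff functions that are radial near the punctures gives Green's formula
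\[
\mu(M_s)+2\pi\chi(X)=2\pi\sum_{i=1}^km_i'(s)
\]
for almost every large $s$. Now let $s\to\infty$, and use \eqref{eqn:order} and $\chi(X)=\chi(M)+k$.
\end{proof}

\begin{remark}
For immersions, the sign of the ambient curvature is irrelevant in Lemma \ref{lemma:gc}. So let $f$ be a weakly complete harmonic immersion into an arbitrary Riemannian manifold, and let the negative part of $K$ be integrable. Huber's theorem applies directly to $h^2|dz|^2$. As $K$ is then integrable, each $m_i'$ has a finite limit, and the last proof gives \eqref{eqn:gb}. This includes the identity map onto $(M,g)$ for any metric $g$ whose $(2,0)$-part is holomorphic. It is thus an intrinsic Gauss-Bonnet theorem of the kind anticipated in \cite{clw}.
\end{remark}

\section{The Curvature of an End}\label{sec:end}

In this section, we pass from the mean growth of $|df|$ to a pointwise bound. We use the following fact \cite[Lemma 9.6]{os}. If $g$ is holomorphic and zero-free on a punctured disk, and $\int|g|\,|dz|=\infty$ along every path tending to the puncture, then $g$ has at most a pole there.

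\begin{lemma}\label{lemma:puncture}
Let $f:\D^*\to N$ be harmonic of finite order $n$. Then there is an entire function $P$ with $P(0)=0$ such that near $0$
\begin{equation}\label{eqn:bound}
|df|\le C\,|z|^{-n}\,|e^{P(1/z)}|\ .
\end{equation}
If $\int|df|\,|dz|=\infty$ along every path tending to $0$, then $P=0$ and $n\ge1$.
\end{lemma}

\begin{proof}
By Jensen's formula, the annulus $e^{-s_2}<|z|<e^{-s_1}$ has $\mu$-mass $2\pi(m'(s_2)-m'(s_1))$ for almost all $s_1<s_2$. So $\mu$ is finite on $D'=\{0<|z|<1/2\}$. Let
\[
V(z)=\frac1{2\pi}\int_{D'}\log|z-\zeta|\,d\mu(\zeta)\ .
\]
This function is bounded above on $D'$. Its mean over $|z|=r$ is $\frac1{2\pi}\int_{D'}\log\max(r,|\zeta|)\,d\mu(\zeta)$, which is $o(\log r)$ by dominated convergence. The difference $u-V$ is harmonic on $D'$. Hence
\[
u-V=\beta\log|z|+\re P(1/z)+H(z)
\]
with $\beta\in\R$, $P$ entire, $P(0)=0$, and $H$ harmonic across $0$. Taking means gives $\beta=-n$, and \eqref{eqn:bound} follows.

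Under the additional hypothesis, the fact quoted above applies to $g=z^{-l}e^{P(1/z)}$ for an integer $l\ge n$. Thus $P=0$. Integrating \eqref{eqn:bound} along a radius then shows that $n\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:npc}]
Suppose that $\TC(f)$ is finite. Then $M$ is a finitely punctured compact surface by Proposition \ref{prop:type}. By Lemma \ref{lemma:green}, all orders $n_i$ are finite and \eqref{eqn:gb} holds. Lemma \ref{lemma:puncture} gives $n_i\ge1$ and $|df|=O(|z|^{-n_i})$. No smaller exponent is possible, by the definition of the order. Conversely, polynomial bounds make all orders finite, and then $\TC(f)$ is finite by Lemma \ref{lemma:green}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In $\R^d$, the function $\phi$ is holomorphic and $|\phi|=|df|$. So polynomial growth means that $\omega$ is meromorphic, and the least exponent is the highest pole order. Now apply Theorem \ref{thm:npc}.
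\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
By Lemma \ref{lemma:gc},
\[
\int_{|z|=e^{-s}}\kappa_g\,ds=2\pi\,(1-m'(s))\ ,
\]
which tends to $-2\pi(n-1)$. If $N=\R^d$ and $n$ is finite, then \eqref{eqn:bound} shows that $e^{-P(1/z)}\phi$ has at most a pole at $0$. This is \eqref{eqn:factor}. Conversely, \eqref{eqn:factor} implies $n=\ell$, because the circular means of $\re P(1/z)$ are constant.
\end{proof}

\section{Gradient Estimate and Quantization}\label{sec:quant}

In this section, we show that the characteristic differentials control $|df|$. Consider a harmonic map into a single factor of type (E), (N) or (S), with no assumption on its rank. In a coordinate, let $\sigma$ be the maximum of $|q|^{1/\deg q}$ over the coefficients $q$ of its characteristic differentials. This is a continuous function of $\phi$, homogeneous of degree one, and
\begin{equation}\label{eqn:sigma}
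\sigma\le C\,|df|\ .
\end{equation}

\begin{lemma}\label{lemma:algebra}
In types (N) and (S) there is a constant $c>0$ such that $\sigma\le c\,|df|$ implies $-\Rm(f_x,f_y)\ge c\,\En^2$.
\end{lemma}

\begin{proof}
In type (N) we have
\[
-\Rm(f_x,f_y)\ge a^2|f_x\wedge f_y|^2=\frac{a^2}4\,(\En^2-\sigma^4)\ ,
\]
which suffices.

In type (S), identify the tangent space with $\mathfrak p$ in a Cartan decomposition $\mathfrak g=\mathfrak k\oplus\mathfrak p$. The metric extends to an inner product on $\mathfrak g$ for which $\ad V$ is symmetric for all $V\in\mathfrak p$. Moreover,
\[
\Rm(V,W)=-|[V,W]|^2\ ,\qquad \mathcal J_\phi=-(\ad\phi)^2\ \text{ on }\mathfrak p\otimes\C\ .
\]
By homogeneity and compactness of the unit sphere, it is enough to show that $\phi=V-iW$ vanishes if $[V,W]=0$ and $\sigma=0$.

The first condition makes $\ad\phi$ a normal operator, so $\mathcal J_\phi$ is diagonalizable. The second makes $\mathcal J_\phi$ nilpotent. Hence $\mathcal J_\phi=0$. A normal operator has the same kernel as its square and its adjoint. Therefore $V$ and $W$ commute with $\mathfrak p$. Since $\mathfrak p$ generates the semisimple algebra $\mathfrak g$, we obtain $V=W=0$.
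\end{proof}

\begin{lemma}\label{lemma:grad}
Let $f$ be harmonic on the closed disk $|z|\le r$, with values in a factor of type (E), (N) or (S). If $\sigma\le A$ on this disk, then
\[
|df|(0)\le C\,(A+1/r)\ ,
\]
where $C$ depends only on the factor.
\end{lemma}

\begin{proof}
This is clear in type (E). In the other types, assume that $f$ is not constant, and let $z_0$ be a maximum point of $F=(r^2-|z|^2)^2\En$. It is an interior point with $\En(z_0)>0$. If $c\,|df|(z_0)\le A$, then $F(z_0)\le r^4A^2/c^2$. Otherwise, Lemmas \ref{lemma:bochner} and \ref{lemma:algebra} together with $\Delta\log F(z_0)\le0$ give
\[
4c\,\En(z_0)\le\Delta\log\En(z_0)\le\frac{8r^2}{(r^2-|z_0|^2)^2}\ ,
\]
so that $F(z_0)\le2r^2/c$. In both cases the claim follows from $r^4\En(0)\le F(z_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quant}]
Denote the maximum in the statement by $\beta_i$, and let $n_i$ be the order of $f$ at $p_i$. If $\TC(f)$ is finite, then Theorem \ref{thm:npc} and \eqref{eqn:sigma} show that the characteristic differentials are meromorphic and that $\beta_i\le n_i$.

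Conversely, suppose that they are meromorphic. Then $\sigma=O(|z|^{-\beta_i})$ near $p_i$ in each factor. Apply Lemma \ref{lemma:grad} to each component of $f$ on the disk of radius $|z|/2$ about $z$. Since $\beta_i\ge1$, this yields $|df|=O(|z|^{-\beta_i})$. By Theorem \ref{thm:npc}, $\TC(f)$ is finite and $n_i\le\beta_i$.
\end{proof}

\section{The Normal Map at an End}\label{sec:normal}

In this section, we prove Theorem \ref{thm:normal}. Let $\e_1,\ldots,\e_d$ be the standard basis of $\R^d$.

\begin{proof}[Proof of Theorem \ref{thm:normal}]
The tangent plane is given by $f_x\wedge f_y=\im\phi\wedge\re\phi$. Multiplying $\phi$ by a nonzero complex number multiplies this 2-vector by a positive number. So we may replace $\phi$ by the function $\psi$ of \eqref{eqn:factor}.

Since there is no limit tangent plane, $\psi(0)$ is a complex multiple of a real vector. After a rotation and a division by the last component, $\psi=\e_d+g$, where $g$ is holomorphic with values in $\C^{d-1}$ and $g(0)=0$. As $f$ is an immersion, $\im g\ne0$ for small $z\ne0$. The unit tangent 2-vector along $|z|=r$ is then
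\[
\frac{\im g}{|\im g|}\wedge\e_d+O(r)\ .
\]
We take $\e=\e_d$. It remains to study $\im g/|\im g|$.

Write $g=cz^m+O(z^{m+1})$ with $c\ne0$. If $\re c$ and $\im c$ are independent, then $\im g/|\im g|$ is within $O(r)$ of the direction of $\im(ce^{imt})$. This direction runs $m$ times monotonically through a great circle, and we are done.

Otherwise we rotate $\R^{d-1}$ so that $c$ is a complex multiple of $\e_1$, and choose a coordinate $w=\rho e^{i\theta}$ with
\[
g=w^m\e_1+\tilde g(w)\ ,\qquad \tilde g_1=0\ ,\qquad \tilde g=O(w^{m+1})\ .
\]
On each of the $2m$ rays $\theta_j=j\pi/m$, the function $\im\tilde g=\im g$ is analytic in $\rho$ and not identically zero. So it equals $\rho^{k_j}(b_j+O(\rho))$ there, with $k_j>m$ and $0\ne b_j\perp\e_1$. In the sector $|\theta-\theta_j|\le\pi/(2m)$ we have $|\theta-\theta_j|\le C|\sin m\theta|$ and $\tilde g_\theta=O(\rho^{m+1})$. Hence
\[
\rho^{-m}\im g=V_j+O(\rho\,|V_j|)\ ,\qquad V_j=\sin(m\theta)\,\e_1+\rho^{k_j-m}b_j\ ,
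\]
where we used that the two terms of $V_j$ are orthogonal.

On a small circle $|z|=r$, the angle $\theta$ is a monotone parameter, and $\rho=\rho_0(1+O(r))$ with $\rho_0=|w'(0)|\,r$. Replacing $\rho$ by $\rho_0$ therefore changes the direction of $V_j$ by $O(r)$. After this replacement, as $\theta$ crosses the sector, the direction of $V_j$ moves monotonically along the half great circle from $-(-1)^j\e_1$ through $b_j/|b_j|$ to $(-1)^j\e_1$. It omits only two end arcs of length $O(r)$. These $2m$ half circles form the loop $\nu$, with $\e'=\e_1$.
\end{proof}

The normal image of a small punctured disk has small area when $\Kappa_0$ is finite. So the hemispheres suggested in \cite{clw} have to appear in the normal image of the rest of the surface, and they do.

\begin{corollary}\label{cor:hemi}
Let $f:X-\{p_1,\ldots,p_k\}\to\R^3$ be a harmonic immersion of finite total curvature, with $X$ compact and with normal map $G$. Then there are hemispheres $H_i\subset S^2$ and integers $a_0,\ldots,a_k$ such that for almost every $v\in S^2$
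\[
\#G^{-1}(v)=a_0+\sum_{i=1}^ka_i\mathbf 1_{H_i}(v)\ .
\]
\end{corollary}

\begin{proof}
By Lemma \ref{lemma:green} and Theorems \ref{thm:local} and \ref{thm:normal}, the normal images of small circles about $p_i$ converge to a possibly constant loop in a great circle $\partial H_i$. Let $v$ be a regular value of $G$ that lies on none of these great circles. For large $s$, all its preimages lie in $M_s$. Each has local degree $-1$, because the Jacobian of $G$ is $K\le0$.

For two such values $v$ and $v'$, the difference of the degrees of $G|_{M_s}$ is the winding number of $G(\partial M_s)$ in $S^2-\{v,v'\}$. For large $s$, we may replace these boundary loops by their limits. The limit at $p_i$ is homotopic within $\partial H_i$ to a multiple of $\partial H_i$. So it contributes a fixed integer multiple of $\mathbf 1_{H_i}(v)-\mathbf 1_{H_i}(v')$.
\end{proof}

\section{The Blow-Down Argument}\label{sec:blowdown}

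This last section proves Theorem \ref{thm:proper}. A proper end is clearly complete. Put $p=n-1$ and write
\[
f=\re F(z)+b\log|z|\ ,
\]
where $F$ is meromorphic and $b\in\R^d$ is the residue of $\omega$. We may shrink the disk freely, since this removes only a finite amount of area.

If $p=0$, then $F$ is holomorphic and $b\ne0$, so the end is proper. In polar coordinates $|f_r\wedge f_t|$ is bounded. Hence the area is finite and the limit measure is zero. From now on let $p\ge1$ and $F=cz^{-p}+\cdots$ with $c\ne0$.

\subsection*{Case I: $\re c$ and $\im c$ are independent}
Here $|f|$ is comparable to $|z|^{-p}$, so the end is proper. The maps $R^{-1}f(R^{-1/p}z)$ converge smoothly on compact subsets of $\C-\{0\}$ to $\re(cz^{-p})$, which covers a punctured plane $p$ times. For large $\Lambda$, the region $|z|\ge\Lambda R^{-1/p}$ has area at most $C\Lambda^{-2p}R^2$. On the region $|z|\le\Lambda^{-1}R^{-1/p}$ we have $|f|\ge\Lambda^pR/C$. So the limit measure is $p$ times the area measure of a plane, which amounts to $2p$ half-planes.

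\subsection*{Case II: $\re c$ and $\im c$ are dependent}
Rotate $\R^d$ so that $c$ is a complex multiple of $\e_d$, and choose a coordinate $w=\rho e^{i\theta}$ with $F_d=w^{-p}$. With $\tau=\cos p\theta$, this gives
\[
f=\rho^{-p}\tau\,\e_d+\re H(w)+b\log\rho\ ,
\]
where $H$ has a pole of order at most $p-1$ and $H_d$ is holomorphic.

We divide the disk into the $2p$ sectors $|\theta-\theta_0|\le\pi/(2p)$ about the zeros $\theta_0$ of $\tau$, and work in one of them. There $\tau$ is monotone in $\theta$, and $|\theta-\theta_0|\le C|\tau|$. Let $f^\perp$ be the component of $f$ orthogonal to $\e_d$, and set
\[
\gamma(\rho)=f^\perp(\rho e^{i\theta_0})\ ,\qquad \xi=\rho^{-p}\tau+b_d\log\rho\ .
\]
Then $f_d=\xi+\re H_d$, and
\begin{equation}\label{eqn:sector}
f^\perp=\gamma+O(\rho^{1-p}|\tau|)\ ,\qquad
f^\perp_\rho=\gamma'+O(\rho^{-p}|\tau|)\ ,\qquad
f^\perp_\theta=O(\rho^{1-p})\ .
\end{equation}
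The curve $\gamma$ is a Laurent series in $\rho$ with pole order less than $p$, plus a multiple of $\log\rho$.

\begin{lemma}
If $\gamma$ is bounded, then the end is not complete.
\end{lemma}

\begin{proof}
In this case $\gamma$ is a power series, so $\gamma'$ is bounded. Follow the path $\xi=0$ into the puncture. On it, $\tau=-b_d\rho^p\log\rho$ and $d\theta/d\rho=O(\rho^{p-1}|\log\rho|)$. By \eqref{eqn:sector} and $f_d=\re H_d$, the derivative of $f$ with respect to $\rho$ along this path is $O(|\log\rho|)$. So the path has finite length.
\end{proof}

The following lemma, applied to all $2p$ sectors, completes the proof of Theorem \ref{thm:proper}.

\begin{lemma}
If $\gamma$ is unbounded, then $f$ is proper on the sector, and the area measure of $f/R$ on the sector converges weakly to that of a half-plane bounded by $\R\e_d$.
\end{lemma}

\begin{proof}
There is a unit vector $v\perp\e_d$ such that for $\rho\to0$
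\[
\gamma=\lambda(\rho)\,(v+o(1))\ ,\qquad \gamma'=\lambda'(\rho)\,(v+o(1))\ ,
\]
where $\lambda$ is a positive multiple of $\log(1/\rho)$ or of $\rho^{-l}$ with $1\le l<p$. Since $\rho^{1-p}|\tau|\le\rho|\xi|+C$, equation \eqref{eqn:sector} gives
\begin{equation}\label{eqn:half}
f=\lambda v+\xi\,\e_d+o(\lambda+|\xi|)\ .
\end{equation}
So $|f|$ is comparable to $\lambda+|\xi|$ near the puncture, and $f$ is proper on the sector.

Next we compute the area element. We have
\[
f_\rho=\gamma'+\xi_\rho\e_d+O(1+\rho^{-p}|\tau|)\ ,\qquad f_\theta=\xi_\theta\e_d+O(\rho^{1-p})\ ,
\]
with $\xi_\rho=O(\rho^{-p-1}|\tau|+\rho^{-1})$ and $\xi_\theta=O(\rho^{-p})$. Using $\rho^{-1}\le C|\lambda'|$, we find
\begin{equation}\label{eqn:area}
|f_\rho\wedge f_\theta|=(1+o(1))\,|\lambda'\xi_\theta|+O\left(\rho^{1-p}|\lambda'|+\rho^{-2p}|\tau|\right)\ .
\end{equation}
Fix $\Lambda>0$ and consider the set where $|f|\le\Lambda R$. There $\lambda$, $|\xi|$ and $|\log\rho|$ are all at most $CR$. Hence $|\tau|$ and $|\theta-\theta_0|$ are at most $C\min(1,R\rho^p)$. The integral of the last term of \eqref{eqn:area} over this set is therefore at most
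\[
CR\int_{\lambda\le CR}\rho\,|\lambda'|\,d\rho+C\int_0^1\rho^{-2p}\min(1,R\rho^p)^2\,d\rho\ .
\]
The first summand is $o(R^2)$, because $\rho\to0$ as $\lambda\to\infty$. The second is $O(R^{2-1/p})$.

Finally, the map $(\rho,\theta)\mapsto(\lambda,\xi)$ is injective on the sector and has Jacobian $|\lambda'\xi_\theta|$. Its image is described by $\lambda\ge\lambda_0$ for some $\lambda_0>0$ and $|\xi-b_d\log\rho|\le\rho^{-p}$. As $\rho\to0$, the quotient $\rho^{-p}/\lambda$ tends to infinity while $|\log\rho|/\lambda$ stays bounded. So this image, scaled by $1/R$, eventually contains each compact subset of the half-plane $\lambda>0$. By \eqref{eqn:half} and \eqref{eqn:area}, every compactly supported continuous function $\varphi$ on $\R^d$ satisfies
\[
\lim_{R\to\infty}\frac1{R^2}\int_{\text{sector}}\varphi(f/R)\,dA=\int_0^\infty\!\!\int_{-\infty}^\infty\varphi(\lambda v+\xi\e_d)\,d\xi\,d\lambda\ ,
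\]
as claimed.
\end{proof}

\end{document}
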